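# The Dirichlet-to-Neumann map of NLS on the half-line: large data and infinite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokas and Lenells characterized the Neumann value of the cubic NLS equation on the half-line by a nonlinear integral system. Their result holds for finite time and under a spectral assumption, and the system is solved formally for small data. We prove that it has exactly one solution for data of any size, with no spectral assumption, and we give a convergent algorithm for that solution. Our main result concerns infinite time. For both the focusing and the defocusing equation, Dirichlet data in $W^{1,1}\cap H^1$ of any size produce an integrable Neumann value, with a sharp tail bound. For small data the perturbation series converges in $L^1(0,\infty)$.

## 1. Introduction

### 1.1 Setting

Consider
$$iq_t+q_{xx}-2\lambda|q|^2q=0\quad(x,t>0),\qquad q(x,0)=q_0(x),\quad q(0,t)=g(t).\tag{1}$$
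Throughout, $\lambda=\pm1$, $q_0$ is a Schwartz function on $[0,\infty)$, $g\in C^2[0,\infty)$, and $g(0)=q_0(0)$. By Carroll and Bu [CB], (1) has a unique global solution $q\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$. Its Neumann value $g_1(t)=q_x(0,t)$ is continuous.

Let $k$ be the usual spectral parameter, and put $z=2k$ and $\tau=z^2$. We identify the closed first quadrant $D$ of the $z$-plane with the closed upper half of the $\tau$-plane. For $\operatorname{Im}z\ge0$ the Jost solution is defined by
$$\Psi_{1x}=-iz\Psi_1+q\Psi_2,\qquad \Psi_{2x}=\lambda\bar q\Psi_1,\qquad \Psi\to(0,1)\ \text{ as }x\to\infty.\tag{2}$$
Put $F(t,z)=\Psi(0,t,z)$ and $(b,a)=F(0,\cdot)$. For a trial Neumann value $h$, consider
$$Y'=L_hY,\qquad L_h=\begin{pmatrix}-i\tau-i\lambda|g|^2& zg+ih\\ \lambda(z\bar g-i\bar h)& i\lambda|g|^2\end{pmatrix}.\tag{3}$$
Let $\Phi$ be the solution with $\Phi(0)=(0,1)$. The spectral functions of the unified method are
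$$A_T^h=\overline{\Phi_2(T,\bar k)},\qquad B_T^h=-e^{i\tau T}\Phi_1(T,k).$$
Equivalently, $(B^h_T,A^h_T)=Y(0)$ for the solution with $Y(T)=(0,1)$. The method needs these functions for $h=g_1$, which is not given.

### 1.2 Known results

**Finite time.** Fokas, Its and Sung [FIS] established the Riemann–Hilbert representation of $q$ and analysed the global relation for $T<\infty$. Following [BFS, F], Fokas and Lenells [FL, Theorem 3.2] showed that $h=g_1$ satisfies
$$h=\frac{2}{\pi i}\int_\Gamma(k\chi_1+ig)\,dk+\frac{2g}{\pi}\int_\Gamma\chi_2\,dk-\frac4{\pi i}\int_\Gamma ke^{-4ik^2t}\frac{b(-k)}{a(-k)}\overline{\Phi_2(t,-\bar k)}\,dk,\tag{FL}$$
where $\chi_j=\Phi_j(t,k)-\Phi_j(t,-k)$.

Here $\Gamma$ is the curve $\operatorname{Im}4k^2=\gamma$ in the third quadrant, oriented by increasing $\operatorname{Re}k^2$, with $\gamma$ so large that $\Gamma$ passes beyond all zeros of $a(-k)$. In [FL] the zeros of $a$ are assumed simple, finite in number and off the axes. Moving $\Gamma$ to the boundary of the quadrant then gives the formula printed there, with its residue sum. We interpret the integrals by inserting the factor $\theta_\Lambda=\Lambda^2/(\Lambda^2+\tau^2)$ and letting $\Lambda\to\infty$.

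Unique solvability of the system (3), (FL) is assumed in [FL, Remark 3.3]. The system is solved there only as a formal power series in the size of the data.

**Infinite time.** Here the method requires $g_1\in L^1(0,\infty)$. The best results I know are those of Antonopoulou and Kamvissis [AK1, AK2], surveyed in 2026 in [AK3]. They state integrability in two cases.

- For $\lambda=1$: $g=O(t^{-3/2-\epsilon})$ and $g'=O(t^{-5/2-\epsilon})$. Here they need only $q_0\in H^2$ and $xq_0\in L^2$.
- For $\lambda=-1$: $q_0=0$, $\|g\|_2$ is small, $g,g'=O(t^{-5/2-\epsilon})$, and $g''=O(t^{-1/2-\epsilon})$.

The focusing problem with large data is described as open in [AK3, §§1, 3].

### 1.3 New results

If $X(\tau)=c+\int\kappa(s)e^{i\tau s}ds$, we call $c$ the *constant term* and $X^\vee=\kappa$ the *kernel* of $X$.

**Theorem A (infinite time).** *Let $\lambda=\pm1$, and assume $g,g'\in L^1(0,\infty)$ and $g'\in L^2(0,\infty)$. No smallness and no condition on the zeros of $a$ is assumed.*

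*(a) $g_1\in L^1(0,\infty)$, and there is a constant $C$, depending on the data, such that*
$$\int_t^\infty|g_1|\le C\Big(t^{-1/2}+\int_{t/4}^\infty(|g|+|g'|)\Big),\qquad t\ge1.\tag{4}$$

*(b) For each $h\in L^1(0,\infty)$, the functions $A^h_T,B^h_T$ converge uniformly on $D\cup(-D)$ to limits $A^h_\infty,B^h_\infty$. The global relation $aB^h_\infty=bA^h_\infty$ on $D$ has exactly one solution $h\in L^1(0,\infty)$, namely $g_1$.*

*(c) There is $\epsilon_0>0$ such that, for real $|\epsilon|<\epsilon_0$, the Neumann value for the data $(\epsilon q_0,\epsilon g)$ is a power series $\sum_{n\ge1}\epsilon^ng_{1n}$ converging absolutely in $L^1(0,\infty)$.*

**Theorem B (finite time).** *Let $T<\infty$. No decay, smallness or spectral condition is assumed.*

*(a) The system (3), (FL) on $0<t<T$ has exactly one solution $h\in C[0,T]$, namely $g_1$.*

*(b) $g_1$ is the only $h\in L^1(0,T)$ for which $e^{-i\tau T}(aB_T^h-bA^h_T)$ is bounded on $D$.*

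*(c) Let $\Pi_n$ be the nearest-point projection of $\mathbb C$ onto the disc $|\zeta|\le\log(n+3)$. On $(0,T)$ define*
$$h_0=0,\qquad h_{n+1}=\Pi_n\Big(h_n+i\big(b/a-B_T^{h_n}/A_T^{h_n}\big)^\vee\Big).$$
*Then $\|h_n-g_1\|_{L^1(0,T)}\le n^{-n/2+o(n)}$.*

Theorem A applies whenever $|g|+|g'|=O(t^{-1-\epsilon})$. Both this exponent and the rate $t^{-1/2}$ in (4) are optimal.

**Proposition C.**

*(a) For either sign there is $q_0\in C_c^\infty(0,\infty)$ such that, with $g=0$, $\limsup_{t\to\infty}t^{1/2}\int_t^\infty|g_1|>0$.*

*(b) For $\lambda=-1$ there are data with $|g|+|g'|=O(1/t)$ and $g_1\notin L^1$.*

Part (a) contradicts the assertion in [AK3, Theorem 2.1] that Schwartz Dirichlet data give Schwartz Neumann data. The argument in the arXiv version of [AK1] uses $\|q(\cdot,t)\|_2\to0$. This fails in general, since the mass is constant once $g$ vanishes. We use none of the decay results of those papers.

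We treat only the Dirichlet problem for NLS, and not the Neumann and mKdV problems also considered in [FL].

**Method.** Theorem A(a) is in the spirit of Baxter's theorem for orthogonal polynomials [S2, Chapter 5]. Section 3 adapts Simon's use of the Laplace kernel of a Weyl function [S1]; for the time evolution of Weyl functions see [Sa]. The main step is the identity (20), combined with time-independent bounds for $F$ on the imaginary axis. A Bézout identity for $(a,b)$ replaces all assumptions on zeros.

## 2. Preliminaries

We write $\mathcal H^2,\mathcal H^\infty$ for the Hardy spaces of the upper half $\tau$-plane, and $\ell=|g|+|g'|$.

We use the standard triangular representation of Jost solutions [FT, Part I, Chapter I]. Both $a-1$ and $b$ have the form
$$\int_0^\infty K(x)e^{izx}dx,\qquad K\text{ Schwartz on }[0,\infty),\tag{5}$$
with $K(0)=-q_0(0)$ in the case of $b$. The kernels $K$ are given by Volterra series. If $(q_0,\bar q_0)$ is replaced by $(\epsilon q_0,\epsilon\bar q_0)$, they are entire Schwartz-valued functions of $\epsilon$.

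**Lemma 1.** *For each $t$, $F(t,\cdot)$ is bounded and continuous for $\operatorname{Im}z\ge0$ and analytic for $\operatorname{Im}z>0$. Moreover $F_t=L_{g_1}F$.*

*Proof.* For $\phi=\min(x,R)$ we have $\frac d{dt}\|\phi q\|_2^2\le4\|\phi q\|_2\|q_x\|_2$. Hence $\|xq\|_2$ and $\|q\|_1$ are locally bounded in $t$. The first assertion now follows by iterating
$$\Psi_1(x)=-\int_x^\infty e^{iz(\xi-x)}q\Psi_2\,d\xi,\qquad\Psi_2(x)=1-\lambda\int_x^\infty\bar q\Psi_1\,d\xi.\tag{6}$$

For $\operatorname{Im}z>0$, (6) is an invertible linear system on $L^2\times L^\infty$ whose operator depends boundedly and real-affinely on $q\in L^2$. So $\Psi$ is $C^1$ in $t$. Let $L$ be the matrix in (3) with $(g,h)$ replaced by $(q,q_x)$. By (1), $\Psi_t-L\Psi$ solves the differential equations in (2). Its first component is in $L^2$ and its second tends to $0$. It therefore solves the homogeneous version of (6), and so vanishes. Real $z$ follows by continuity in the integrated equation. ∎

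### 2.1 Wiener algebras

For $\gamma\ge0$, let $\mathcal W_\gamma$ be the Banach algebra of functions $X=c+\int_{\mathbb R}X^\vee(s)e^{i\tau s}ds$ on the line $\operatorname{Im}\tau=\gamma$, with norm
$$\|X\|_{\mathcal W_\gamma}=|c|+\int e^{-\gamma s}|X^\vee(s)|\,ds.$$
Let $\mathcal W_\gamma^+$ be the subalgebra with kernels supported in $[0,\infty)$. These subalgebras increase with $\gamma$, and an element with $c=1$ is invertible in $\mathcal W^+_\gamma$ for all large $\gamma$. Also $\mathcal W_0\cap\mathcal H^\infty=\mathcal W_0^+$. For an integrable family $X(s)$, the function $\int e^{i\tau s}X(s)ds$ has constant term $0$ and norm at most $\int e^{-\gamma s}\|X(s)\|_{\mathcal W_\gamma}ds$.

Put $\omega=e^{i\pi/4}$ and $\rho=1/(z+\omega)$. With $p=-i\tau$ we have $\omega\rho=1/(1+\sqrt p)$, which is the Laplace transform of a probability density. Hence
$$\rho\in\mathcal W_0^+,\qquad\|\rho\|_{\mathcal W_\gamma}=(1+\sqrt\gamma)^{-1}.\tag{7}$$

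Let $\mathcal Z$ be the space of continuous functions $\varphi$ of $\tau\in\mathbb R$ that are $C^2$ away from $0$ and satisfy
$$\|\varphi\|_{\mathcal Z}=|\varphi(0)|+\sum_{j=0}^2\sup_{\tau\ne0}\frac{|\tau^j\partial_\tau^j(\varphi-\varphi(0))|}{\min(1,|\tau|^{1/2})}<\infty.$$
This is an algebra, closed under conjugation and under inversion of functions bounded away from $0$. It contains $\rho$ and all functions of the form (5).

**Lemma 2.** *Let $\|\varphi\|_{\mathcal Z}\le1$ and $r>0$. Then $e^{i\tau r}\varphi=U_r+\Theta_r$, where*
$$\|U_r\|_{\mathcal H^\infty}\le C,\qquad\|\Theta_r\|_\infty\le C\min(1,r^{-1/2}),\qquad\|\Theta_r\|_2\le C\min(r^{-1/2},r^{-1}).$$

*Proof.* Fix an even Schwartz function $\psi$ with integral $1$ and spectrum in $[-1,1]$. Put $\varphi_r(\tau)=\int\varphi(\tau-x/r)\psi(x)dx$. This function is bounded with spectrum in $[-r,r]$, so $U_r=e^{i\tau r}\varphi_r\in\mathcal H^\infty$.

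The second difference $\varphi(\tau+d)+\varphi(\tau-d)-2\varphi(\tau)$ is $O(\min(1,d^{1/2}))$ for $|\tau|\le2d$. For $|\tau|>2d$ it is $O(d^2\tau^{-2}\min(1,|\tau|^{1/2}))$. Its $L^\infty$ and $L^2$ norms are thus $O(\min(1,d^{1/2}))$ and $O(\min(d^{1/2},d))$. Integrate against $\psi(x)$ with $d=|x|/r$. ∎

If $X$ has the form (5), then $X-iK(0)\rho\in\mathcal H^2\cap\mathcal Z$. By the proof of Lemma 2, its kernel has $L^2(r,\infty)$ norm $O(1/r)$, so it is integrable. Thus (5) maps Schwartz functions continuously into $\mathcal W_0^+$. In particular $a,b\in\mathcal W_0^+$.

### 2.2 A gauge transformation

We remove the unbounded terms $zg$ and $z\bar g$ from (3). Set
$$\alpha=ig\rho,\quad\beta=-i\lambda\bar g\rho,\qquad v_1=Y_1+\alpha Y_2,\quad v_2=Y_2+\beta v_1.\tag{8}$$
Using $z-\tau\rho=\omega-i\rho$, equation (3) becomes
$$v'=\big(\operatorname{diag}(-i\tau,0)+V\big)v,\tag{9}$$
where, with $d=\lambda\rho(i\omega|g|^2-g\bar h)$,
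$$\begin{aligned}V_{12}&=ih+(\omega-i\rho)g+\alpha'+\alpha(d+i\lambda|g|^2),\\ V_{22}&=-V_{11}=d+\beta V_{12},\\ V_{21}&=-i\lambda\bar h+\lambda(\omega-i\rho)\bar g+\beta'-2\beta d-\beta^2V_{12}.\end{aligned}$$
Thus $V$ is a polynomial in $\rho$, affine in $(h,\bar h)$, and
$$V=\begin{pmatrix}0&ih+\omega g\\ \lambda(-i\bar h+\omega\bar g)&0\end{pmatrix}+\rho\mathcal V[h],\tag{10}$$
$$\|\mathcal V[h]\|_{\mathcal W_0}\le C(\ell+|gh|),\qquad\|\mathcal V[h]-\mathcal V[\tilde h]\|_{\mathcal W_0}\le C|h-\tilde h|.$$
Here $C$ depends only on a bound for $|g|$. The coefficient of $\rho$ in $V_{22}$ is $\lambda(\bar gh-g\bar h)$.

The integral form of (9) is
$$\begin{aligned}v_1(t)&=e^{i\tau(t_*-t)}v_1(t_*)-\int_t^{t_*}e^{i\tau(s-t)}(Vv)_1\,ds,\\ v_2(t)&=v_2(t_*)-\int_t^{t_*}(Vv)_2\,ds.\end{aligned}\tag{11}$$
For $h\in L^1$ and data with constant terms $(0,1)$, iteration solves (11) in $\mathcal W_\gamma$ in both time directions and preserves the constant terms. For $t\le t_*$ it also preserves $\mathcal W_\gamma^+$.

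Call a solution of (9) *admissible* if it has constant terms $(0,1)$ and is continuous in $t$ with values in $(\mathcal W^+_\gamma)^2$ for some $\gamma$. We use the same word for the corresponding $Y$. There are two basic examples.

- The solution with $Y(T)=(0,1)$ is admissible on $[0,T]$.
- For $h=g_1$, the solution $Y=F$ is admissible. It lies in $\mathcal W_0$ by forward iteration and in $\mathcal H^\infty$ by Lemma 1.

Finally, put $J(t)=\int_0^te^{i\tau s}V_{12}\,ds$. Integration by parts in (9) gives
$$e^{i\tau t}v_1(t)=v_1(0)+J(t)v_2(t)+\int_0^t\big(V_{11}e^{i\tau s}v_1-Jv_2'\big)ds.\tag{12}$$
Take $Y=F$. Then $v_1(0)=O(1/|\tau|)$, because $g(0)=q_0(0)$. By Plancherel, $J(t)$ is locally bounded in $L^2(d\tau)$. Gronwall's inequality in (12), applied for each real $\tau$, gives
$$v_1(t)=F_1+ig\rho F_2\in\mathcal H^2\qquad\text{for all }t.\tag{13}$$

## 3. The Riccati equation

Let $v$ be admissible on $I=[t_1,t_2]$. Then $m=v_1/v_2$ is continuous with values in $\mathcal W^+_{\gamma'}$ for large $\gamma'$. It satisfies
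$$m(t)=e^{i\tau(t_2-t)}m(t_2)-\int_t^{t_2}e^{i\tau(s-t)}(ih+\mathcal N)\,ds,\tag{14}$$
where $\mathcal N=(V_{12}-ih)-2V_{22}m-V_{21}m^2$.

For any $\gamma\ge0$, define the submultiplicative seminorm
$$[X]_t=|c|+\int_0^{t_2-t}e^{-\gamma s}|X^\vee(s)|\,ds.$$
It annihilates the first term on the right of (14). The function $t\mapsto[m(t)]_t$ is continuous and vanishes at $t_2$.

**Lemma 3.** *There are $\delta,C>0$ with the following property. If $v$ is admissible on $I$, and $\sup_I|g|$, $\int_I\ell$ and $\int_I|h|$ are all at most $\delta$, then*
$$\int_I|h|\le2\int_0^{|I|}|m(t_1)^\vee|+C\int_I\ell.$$

*Proof.* Take $\gamma=0$. As long as $[m(s)]_s\le1$ on $[t,t_2]$, (10) and (14) give $[m(t)]_t\le C\delta$. By continuity this bound holds on all of $I$ if $\delta$ is small. Hence $[\mathcal N(s)]_s\le C\ell+C\delta|h|$.

By (14), $m(t_1)^\vee+ih(t_1+\cdot)$ has $L^1(0,|I|)$ norm at most $\int_I[\mathcal N(s)]_s\,ds$. Choose $C\delta\le1/2$. ∎

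Now take $I=[0,T]$ and write $|f|_\gamma=\int_0^Te^{-\gamma s}|f|\,ds$.

**Lemma 4.** *Let $v,\tilde v$ be admissible for $h,\tilde h\in L^1(0,T)$. For $\gamma\geq1$ put*
$$w=1+|h|+|\tilde h|,\qquad\eta=\gamma^{-1/2}+\sup_t\int_t^Te^{-\gamma(s-t)}w\,ds,\qquad\vartheta=\eta\Big(1+\int_0^Tw\Big).$$
*There is $C=C(g,T)$ such that, if $C\vartheta\le1$, then $[m(t)]_t+[\tilde m(t)]_t\le C\eta$ and*
$$\big|(m(0)-\tilde m(0))^\vee+i(h-\tilde h)\big|_\gamma\le C\vartheta\,|h-\tilde h|_\gamma.\tag{15}$$

*Proof.* The first bound follows from the continuity argument of Lemma 3. With (7) and (10) it gives
$$[\mathcal N-\tilde{\mathcal N}]_s\le C\eta\big(|h-\tilde h|+w\,[m-\tilde m]_s\big).$$
Let $S=\sup_te^{-\gamma t}[m(t)-\tilde m(t)]_t$. Then
$$\int_0^Te^{-\gamma s}[\mathcal N-\tilde{\mathcal N}]_s\,ds\le C\vartheta\big(|h-\tilde h|_\gamma+S\big).$$
By (14), $S$ is at most $|h-\tilde h|_\gamma$ plus this integral. So $S\le3|h-\tilde h|_\gamma$ for small $\vartheta$. The left side of (15) is bounded by the same integral. ∎

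We apply this with $\tilde h=g_1$ and $\tilde Y=F$. By (8), $Y_1/Y_2=m/(1-\beta m)-\alpha$. Therefore, at $t=0$,
$$\frac{Y_1}{Y_2}-\frac ba=\frac{m-\tilde m}{(1-\beta m)(1-\beta\tilde m)}.\tag{16}$$

**Corollary 5.** *Let $Y$ be admissible on $[0,T]$ for $h\in L^1(0,T)$. The kernel of $aY_1(0)-bY_2(0)$ vanishes on $(0,T)$ if and only if $h=g_1$ almost everywhere on $(0,T)$.*

*Proof.* By (16), the first condition is equivalent to $(m(0)-\tilde m(0))^\vee=0$ on $(0,T)$. Since $\vartheta\to0$ as $\gamma\to\infty$, (15) gives both implications. ∎

**Proof of Theorem B(b).** The function $aB^h_T-bA^h_T$ lies in $\mathcal W_0^+$ and has constant term $0$. It belongs to $e^{i\tau T}\mathcal H^\infty$ exactly when its kernel vanishes on $(0,T)$. Apply Corollary 5. ∎

**Proof of Theorem B(c).** Choose $n_0$ with $\log(n_0+3)\ge\sup_{[0,T]}|g_1|$. For $j\ge n_0$, the map $\Pi_j$ is $1$-Lipschitz and fixes the values of $g_1$.

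Let $n$ be large and take $\gamma=n$. For $n_0\le j<n$ and $h=h_j$ we have $\vartheta\le Cn^{-1/2}\log^2n$. So (15) and (16) give
$$|h_{j+1}-g_1|_\gamma\le Cn^{-1/2}\log^2n\;|h_j-g_1|_\gamma.$$
Hence $\|h_n-g_1\|_{L^1(0,T)}\le Ce^{nT}(Cn^{-1/2}\log^2n)^{n-n_0}=n^{-n/2+o(n)}$. ∎

## 4. Integrability of the Neumann value

In this section the hypotheses of Theorem A hold, $h=g_1$ and $Y=F$. Constants may depend on the data but not on $t$.

### 4.1 Uniform bounds

**Lemma 6.** $\sup_t\|q(\cdot,t)\|_{H^1}<\infty$.

*Proof.* Let $M=\int|q|^2$, $E=\int(|q_x|^2+\lambda|q|^4)$ and $P=\operatorname{Im}\int\bar qq_x$. The standard balance laws [CB, AK1] are
$$M'=2\operatorname{Im}(\bar gh),\qquad E'=-2\operatorname{Re}(\bar hg'),\qquad P'=|h|^2-\lambda|g|^4-\operatorname{Im}(\bar gg').$$
From $\|q\|_4^4\le2M^{3/2}\|q_x\|_2$ we get $\|q_x\|_2^2\le2|E|+4M^3$.

Choose $t_0$ with $\|g\|_{L^2(t_0,\infty)}\le1/8$, and put $X=\|h\|_{L^2(t_0,t)}$. Then $M\le C+X/4$ and $|E|\le C(1+X)$. The momentum law gives
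$$X^2\le C+M^{1/2}\|q_x\|_2\le C+(2M|E|)^{1/2}+2M^2\le C(1+X)+X^2/4.$$
So $X$, $M$ and $E$ are bounded. ∎

Write $y=\operatorname{Im}z$, and put
$$\langle u,f\rangle=u_2\bar f_2-\lambda u_1\bar f_1,\qquad\Delta=\langle F,F\rangle.$$
From (2) and (3) we obtain
$$|\Psi_2(x)|^2-\lambda|\Psi_1(x)|^2=1+2\lambda y\int_x^\infty|\Psi_1|^2,\tag{17}$$
$$\Delta_t=-2\lambda(\operatorname{Im}\tau)|F_1|^2-4\lambda y\operatorname{Im}(\bar gF_1\bar F_2).\tag{18}$$
For real $z$ the left side of (17) is constant in $x$, so $\Delta=1$.

**Lemma 7.** *The following hold uniformly in $t$.*

1. *$|F|\ge c>0$ on $D$, and $c\le\Delta\le C$ for real $\tau$.*
2. *$|(y\partial_y)^j(F(t,iy)-(0,1))|\le C/(1+y)$ for $y>0$ and $j=0,1,2$.*
3. *$|F_2^{-\lambda}|\le1$ for $\operatorname{Im}z\ge0$, and $\int_{\mathbb R}|1-F_2^{-\lambda}|^2dz\le C$.*

*Proof.* By (6), $\|\Psi_1\|_p\le y^{-1}\|q\|_p\|\Psi_2\|_\infty$ for $p=2,\infty$, and $\|\Psi_2-1\|_\infty\le\|q\|_2\|\Psi_1\|_2$. So Lemma 6 provides $y_0$ such that
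$$|F-(0,1)|\le C/y\le1/4\qquad\text{for }y\ge y_0.\tag{19}$$

*Focusing case.* Here $\Delta=|F|^2$, and (17) gives $|F|\le1$ for $\operatorname{Im}z\ge0$. On $D$, (18) gives $\Delta_t\ge-2y|g|\Delta$. Hence $\Delta(t)\ge\Delta(0)e^{-2y\|g\|_1}$.

The continuous vector $(b,a)$ never vanishes, because $\Psi$ is a nonzero solution of a linear ODE. It tends to $(0,1)$ at infinity. So $\Delta(0)$ is bounded below. Together with (19), this proves item 1.

*Defocusing case.* Here (17) gives $|F_2|^2\ge1+|F_1|^2$, so only an upper bound is needed. Let $z=iy$ with $0<y\le2y_0$, and set
$$N(t)=\int_0^\infty|\Psi_1|^2dx=\frac{\Delta-1}{2y}.$$
By (5), $\Delta(0,iy)$ is smooth up to $y=0$, where it equals $1$. Hence $N(0)\le C$.

By (2) and Lemma 6, $|F|\le C|\Psi(x)|$ for $0\le x\le1$. By (17), $|\Psi|^2\le1+2yN+2|\Psi_1|^2$. Integrating over $[0,1]$ gives $|F|^2\le C(1+N)$. Now (18) yields
$$|N'|\le|g||F|^2\le C|g|(1+N).$$
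Since $g\in L^1$, both $N$ and $F(t,iy)$ are bounded. With (19), this proves item 1. The function $\log|F_2|$ is nonnegative and harmonic. Harnack's inequality therefore bounds $F$ uniformly on the discs $|z-iy|\le y/2$.

*Item 2.* In both cases we now have $|F-(0,1)|\le C/(1+y)$ on the disc $|z-iy|\le y/2$. Apply Cauchy's estimates.

*Item 3.* The function $f=F_2^{-\lambda}$ is analytic with $|f|\le1$. Hence $|1-f|^2\le2\operatorname{Re}(1-f)$. For $y\ge y_0$, Poisson's formula and (19) give
$$\frac1\pi\int_{\mathbb R}\frac{y^2}{x^2+y^2}\operatorname{Re}(1-f(x))\,dx=y\operatorname{Re}(1-f(iy))\le C.$$
Let $y\to\infty$. ∎

### 4.2 Decay of $v_1$

**Proposition 8.** *Let $k_0(r)=\min(r^{-1/2},r^{-1})$. For all large $t$,*
$$\|v_1(t)\|_{L^2(d\tau)}\le C\Big(\frac1t+|g(t)|+\int_0^tk_0(t-s)\ell(s)\,ds\Big).$$

*Proof.* **Step 1: a second analytic solution.** In the variable $\zeta=(\tau-i)/(\tau+i)$, the functions $a,b$ belong to the disc algebra and have no common zero on the closed disc. So they generate the unit ideal [R, Theorem 18.18]. Polynomials are dense in that algebra, so there are polynomials $p_1,p_2$ in $\zeta$ with $|p_1a-p_2b-1|\le1/2$. Define $u$ by
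$$u(0)=\frac{(p_1,p_2)}{p_1a-p_2b},\qquad u'=(L_h+i\tau)u.$$
The components of $u(0)$ lie in $\mathcal H^\infty\cap\mathcal Z$.

In the gauge (8), the coefficient matrix for $u$ is $\operatorname{diag}(0,i\tau)+V$. Since $|e^{i\tau t}|\le1$ on $D$, we have $u(t)\in\mathcal H^\infty$ for each $t$. Since $\operatorname{tr}L_h=-i\tau$, we have $u_1F_2-u_2F_1=1$ for all $t$.

**Step 2: the basic identity.** From now on $\tau$ is real. Put $F^*=(\bar F_2,\lambda\bar F_1)$ and $\Sigma=\langle u,F\rangle/\Delta$. We have $\langle F^*,F\rangle=0$ and $\det(F^*,F)=\Delta$. Therefore $u=\Sigma F+F^*/\Delta$. The second component of this equation reads
$$\frac{\lambda\bar F_1}{\Delta}=u_2-\Sigma F_2.\tag{20}$$

Let $Q=\begin{pmatrix}0&g\\\lambda\bar g&0\end{pmatrix}$. Both $Q$ and $L_h-iyQ$ are skew for $\langle\cdot,\cdot\rangle$. Hence
$$\langle u,F\rangle_t=i\tau\langle u,F\rangle+2iy\langle Qu,F\rangle,\qquad\Delta_t=2iy\langle QF,F\rangle.$$
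Substituting $u-\Sigma F=F^*/\Delta$ gives
$$\Sigma_t-i\tau\Sigma=2iy\,\frac{\lambda\bar g\bar F_2^2-g\bar F_1^2}{\Delta^2}=:\lambda(z-\bar z)\bar g+\sigma.\tag{21}$$
The remainder $\sigma$ vanishes for $\tau\geq0$, where $y=0$. For $\tau<0$ we have $z=iy$, and Lemma 7 gives $|(y\partial_y)^j\sigma|\le C|g|\,y/(1+y)$ for $j\le2$. Thus $\|\sigma(t)\|_{\mathcal Z}\le C|g(t)|$. Also $\Sigma(0)\in\mathcal Z$.

**Step 3: $\Sigma$ is almost analytic.** Let $G=\int_0^te^{i\tau(t-s)}\bar g(s)\,ds$. We have $\bar z=\bar\omega+(\tau+i)\bar\rho$, and integration by parts gives
$$(\tau+i)G=i\bar g(t)-ie^{i\tau t}\bar g(0)+i\int_0^te^{i\tau(t-s)}(\bar g-\bar g')\,ds.$$
Integrating (21), we obtain
$$\Sigma(t)=\lambda(z-\bar\omega)G-i\lambda\bar\rho\,\bar g(t)+e^{i\tau t}\varphi^0+\int_0^te^{i\tau(t-s)}\varphi(s)\,ds,$$
where
$$\varphi^0=\Sigma(0)+i\lambda\bar\rho\,\bar g(0),\qquad\varphi(s)=\sigma(s)-i\lambda\bar\rho\,(\bar g-\bar g')(s).$$
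Here $(z-\bar\omega)G\in\mathcal H^\infty$, $\varphi^0\in\mathcal Z$ and $\|\varphi(s)\|_{\mathcal Z}\le C\ell(s)$. Lemma 2 gives
$$\Sigma(t)=U-i\lambda\bar\rho\,\bar g(t)+\Theta,\qquad U\in\mathcal H^\infty,$$
with
$$\|\Theta\|_2\le\frac Ct+C\int_0^tk_0(t-s)\ell(s)\,ds,$$
$$\|\Theta\|_\infty\le\frac C{\sqrt t}+C\int_0^t\min\big(1,(t-s)^{-1/2}\big)\ell(s)\,ds.$$
By dominated convergence, $\|\Theta\|_\infty\to0$ as $t\to\infty$.

**Step 4: orthogonality.** Insert this decomposition in (20), and use $\bar v_1=\bar F_1-i\bar g\bar\rho\bar F_2$. The result is
$$\frac{\lambda\bar v_1}{\Delta}=(u_2-UF_2)+\mathcal E,\qquad\mathcal E=i\lambda\bar g\bar\rho\Big(F_2-\frac{\bar F_2}{\Delta}\Big)-\Theta F_2.\tag{22}$$

We estimate $\mathcal E$ for $t$ so large that $|g(t)|\le1/2$.

- For $\tau<0$, $F_2$ is bounded and $|\rho||F_2-\bar F_2/\Delta|\le C(1+y)^{-2}$, by Lemma 7.
- For $\tau>0$, we have $\Delta=1$ and $|F_2-\bar F_2|\le2|1-F_2^{-\lambda}|\max(1,|F_2|)$. Also $|F_2|\le1+|F_1|\le1+|v_1|+|F_2|/2$, so $|F_2|\le2(1+|v_1|)$.

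On $\tau>0$ we have $|\rho|^2d\tau\le C\,dz$. Item 3 of Lemma 7 therefore gives
$$|\mathcal E|\le C\big(|\Theta|+|g(t)|\,\theta\big)(1+|v_1|),$$
with a function $\theta=\theta(t,\tau)\geq0$ bounded in $L^2\cap L^\infty$ uniformly in $t$.

By (13) and (22), the $\mathcal H^\infty$ function $u_2-UF_2$ lies in $L^2$, hence in $\mathcal H^2$. The product of two $\mathcal H^2$ functions has integral zero. Multiply (22) by $v_1$ and integrate. Since $c\le\Delta\le C$, we get
$$\|v_1\|_2^2\le C\big(\|\Theta\|_2+|g(t)|\big)\|v_1\|_2+C\big(\|\Theta\|_\infty+|g(t)|\big)\|v_1\|_2^2.$$
For large $t$ the last term is absorbed by the left side. ∎

### 4.3 Proof of Theorem A(a)

Let $R$ be large, and put $\nu_R=R^{-1/2}+\int_{R/2}^{4R}\ell$. Then $\nu_R\to0$ as $R\to\infty$. Average Proposition 8 over $[R,2R]$, splitting the convolution at $s=R/2$. This gives a time $t_1\in[R,2R]$ with
$$R^{1/2}\|v_1(t_1)\|_2\le CR^{-1/2}\Big(1+\log R\int_{R/2}^{2R}\ell\Big)\le C\nu_R.$$

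Since $v_1(t_1)\in\mathcal H^2$, it follows that $|v_1(t_1,\tau)|\le C\nu_R$ for $\operatorname{Im}\tau\ge1/R$. By Lemma 7 and (8), $|v|\ge c$ on $D$. So $|v_2(t_1,\tau)|\ge c/2$ for $\operatorname{Im}\tau\geq1/R$, once $R$ is large. Hence $m(t_1)$ lies in the Hardy space of that half-plane, with norm at most $C\|v_1(t_1)\|_2$. Plancherel and Cauchy–Schwarz give
$$\int_0^{3R}|m(t_1)^\vee|\le CR^{1/2}\|v_1(t_1)\|_2\le C\nu_R.$$

Apply Lemma 3 on $[t_1,t_2]$ with $t_2\le4R$. Its conditions on $g$ hold for large $R$. It shows that
$$\int_{t_1}^{t_2}|g_1|\le\delta\quad\Longrightarrow\quad\int_{t_1}^{t_2}|g_1|\le C\nu_R.$$
For large $R$ we have $C\nu_R<\delta$. By continuity in $t_2$, the second bound then holds up to $t_2=4R$. Thus $\int_{2R}^{4R}|g_1|\le C\nu_R$.

Summing over $R=2^{j-1}t$, $j\ge0$, proves (4) for large $t$. Since $g_1$ is continuous, it is integrable, and (4) holds for all $t\geq1$. ∎

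## 5. The rest of Theorem A, and sharpness

**Proof of Theorem A(b).** For $h\in L^1(0,\infty)$, (10) gives $V\in L^1((0,\infty);\mathcal W_0^+)$. So (11), with $t_*=\infty$ and terminal value $(0,1)$, has a solution $v^\infty$ in $\mathcal W_0^+$. Let $(B^h_\infty,A^h_\infty)$ be the corresponding $Y(0)$.

Let $v^T$ correspond to $Y(T)=(0,1)$. Since $g(T)\to0$, both $v^T(T)$ and $v^\infty(T)$ tend to $(0,1)$ in $\mathcal W_0$. The backward evolution has norm at most $\exp(C\int_0^\infty\|V\|_{\mathcal W_0})$. This proves convergence in $\mathcal W_0^+$, hence uniformly on $D$. Convergence on $-D$ follows because $L_h$ is invariant under $(z,g)\mapsto(-z,-g)$.

The solution $v^\infty$ is admissible on every $[0,T]$. By Corollary 5, $aB^h_\infty=bA^h_\infty$ if and only if $h=g_1$. By part (a), $g_1$ does belong to $L^1(0,\infty)$. ∎

**Proof of Theorem A(c).** Form the spectral functions from $(\epsilon q_0,\epsilon g,h)$, and put
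$$\mathcal G(\epsilon,h)=(aB^h_\infty-bA^h_\infty)^\vee.$$
We claim that $\mathcal G:\mathbb R\times L^1(0,\infty)\to L^1(0,\infty)$ is real analytic. The coefficient $V\in L^1((0,\infty);\mathcal W_0^+)$ is a continuous polynomial in $(\epsilon,h,\bar h)$, and the iteration of (11) converges factorially. The functions $a,b\in\mathcal W_0^+$ are entire in $\epsilon$, by (5) and the paragraph after Lemma 2. This proves the claim.

By (11), $\mathcal G(0,h)=-ih+O(\|h\|_1^3)$. The analytic implicit function theorem gives an analytic curve $h(\epsilon)\in L^1(0,\infty)$ with $h(0)=0$ and $\mathcal G(\epsilon,h(\epsilon))=0$. By part (b), $h(\epsilon)$ is the Neumann value. ∎

**Proof of Proposition C.** (a) Let $g=0$, and suppose that $\int_t^\infty|g_1|=o(t^{-1/2})$. Write $A,B$ for $A_\infty^{g_1},B_\infty^{g_1}$. The vector $(e^{i\tau t}Y_1,Y_2)$ solves a system whose only coefficients are $ig_1e^{i\tau t}$ and $-i\lambda\bar g_1e^{-i\tau t}$. So for real $z\downarrow0$,
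$$|A(z)-A(0)|+|B(z)-B(0)|\le C\int_0^\infty|g_1(t)|\min(1,z^2t)\,dt=o(z).$$
Expanding $aB=bA$ at $z=0$ gives $a(0)B(0)=b(0)A(0)$ and $a'(0)B(0)=b'(0)A(0)$. Since $(B(0),A(0))\neq0$, this forces $(ab'-a'b)(0)=0$.

Now take $q_0=\epsilon\phi$ with $0\le\phi\in C_c^\infty(0,\infty)$ and $\phi\neq0$. By (6),
$$(ab'-a'b)(0)=-i\epsilon\int x\phi\,dx+O(\epsilon^3).$$
This is nonzero for small $\epsilon>0$, which proves (a).

(b) The classical double-pole solution [ZS] of the focusing equation is
$$q=2e^{it}\,\frac{(1+2it)\cosh\xi-\xi\sinh\xi}{\cosh^2\xi+\xi^2+4t^2},\qquad\xi=x+1,$$
as substitution confirms. It has $|g|+|g'|=O(1/t)$ and $g_1=ie^{it}t^{-1}\sinh1+O(t^{-2})$. ∎

## 6. The Fokas–Lenells system: proof of Theorem B(a)

Let $h\in C[0,T]$ be arbitrary, and let $\mathcal F$ denote the right side of (FL). Let $Y$ solve (3) with $Y(0)=(b/a,1)$, and let $v$ be given by (8). We work in $\mathcal W_\gamma$ with $\gamma$ large. Note that
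$$Y_1=\Phi_1+e^{-i\tau t}\,\frac ba\,\overline{\Phi_2(t,\bar k)}.$$
We first prove the identity
$$\mathcal F(t)=h(t)+i\,Y_1(t)^\vee(0^-),\qquad0<t<T.\tag{23}$$
Put $\mu=\lambda\int_0^t(\bar gh-g\bar h)\,ds$.

**Step 1: kernels.** Let $\mathcal B\subset\mathcal W_\gamma$ be the ideal of elements with constant term $0$ and $e^{-\gamma s}X^\vee\in L^\infty$. The kernel of $1/\tau$ is $-i\mathbf 1_{s>0}$, and a function that is $O(|\tau|^{-3/2})$ has a continuous kernel. Both $\rho^2$ and $v_1(0)$ have the form $c/\tau+O(|\tau|^{-3/2})$, so they lie in $\mathcal B$.

The family $J(t)$ is bounded in $\mathcal B$. Iterating (12) shows that $v_1(t)$ is bounded in $\mathcal B$ as well. The convolution of two $L^1$-continuous families, one of which is bounded in $L^\infty$, is jointly continuous. So by (12), the kernel $W(t,x)$ of $e^{i\tau t}v_1(t)$ satisfies
$$W(t,x)=(ih+\omega g)(x)\,\mathbf 1_{x<t}+\text{a continuous function of }(t,x),\qquad x>0.\tag{24}$$

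The second equation of (9) gives $Y_2\equiv v_2\equiv\exp\int_0^tV_{22}\equiv1+\mu\rho$ modulo $\mathcal B$. Now write
$$Y_1+\frac{ig}z=v_1+ig\Big(\frac1z-\rho\Big)-ig\rho(Y_2-1).$$
The three terms on the right lie in $\mathcal B$. Their kernels jump at $s=0$ by $-(ih+\omega g)$, $\omega g$ and $-g\mu$, respectively. So the kernel $\kappa$ of $Y_1+ig/z$ satisfies
$$\kappa(0^+)-\kappa(0^-)=-i(h-ig\mu),\qquad\kappa(0^-)=Y_1^\vee(0^-).$$

**Step 2: evaluation of $\mathcal F$.** Put $\check\chi_1=\Phi_1(t,k)+\Phi_1(t,-k)$. The substitutions $k\mapsto-k$ and $\tau=4k^2$ give
$$\mathcal F=\lim_{\Lambda\to\infty}\int_{\operatorname{Im}\tau=\gamma}\Big[-\frac1{2\pi i}\Big(Y_1+\frac{ig}z\Big)+\frac{\check\chi_1}{4\pi i}+\frac{g\chi_2}{2\pi z}\Big]\theta_\Lambda\,d\tau.$$
Since $\int e^{i\tau s}\theta_\Lambda\,d\tau=\pi\Lambda e^{-\Lambda|s|}$, the first term contributes
$$\tfrac i2\big(\kappa(0^+)+\kappa(0^-)\big)=i\kappa(0^-)+\tfrac12(h-ig\mu).$$

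The functions $\check\chi_1$ and $\chi_2/z$ are entire in $\tau$. They are bounded for $\operatorname{Im}\tau\le\gamma$, by (11), which is valid for all $|z|\ge2$. By residues, the other two terms equal $\frac\tau4\check\chi_1+\frac{ig}2z\chi_2$ evaluated at $\tau=-i\Lambda$.

At that point, for either root $z$, apply (11) to the gauge transform of $\Phi$. Its first component is $(ih+\omega g+o(1))/\Lambda$, and its second is $1+\mu\rho+O(1/\Lambda)$. Undoing (8),
$$\Phi_2=1+\frac\mu z+O(\tau^{-1}),\qquad\Phi_1=-\frac{ig}z+\frac{h-ig\mu}\tau+o(\tau^{-1}).$$
These two terms therefore contribute $\frac12(h+ig\mu)$. This proves (23).

**Step 3: existence.** If $h=g_1$, then $Y=F/a$ lies in $\mathcal W_\gamma^+$. So (23) gives $\mathcal F=h$.

**Step 4: uniqueness.** Suppose that $\mathcal F=h$. Define
$$n(t)=\operatorname*{ess\,sup}_{s<0}\;e^{-\gamma(t+s)}\big(|v_1(t)^\vee(s)|+|v_2(t)^\vee(s)|\big).$$
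By Step 1, $n$ is bounded on $[0,T]$. Multiplication by an element of $\mathcal W_\gamma^+$ increases this weighted supremum by at most the norm of that element.

We have $v_1=Y_1+\alpha(v_2-\beta v_1)$, and $Y_1^\vee(0^-)=0$ by (23). So (7) gives
$$e^{-\gamma x}|W(x,x^-)|\le C\gamma^{-1/2}n(x).$$
By (11) and (24), for almost every $x\in(0,t)$,
$$W(t,x)=W(x,x^-)+\int_x^t(Vv)_1(s)^\vee(x-s)\,ds.$$
For $x<0$ we have $W(t,x)=0$, because $e^{i\tau t}v$ solves a system with matrix $\operatorname{diag}(0,i\tau)+V$ and so keeps its support in $[0,\infty)$. Combining this with the second equation of (11), we obtain
$$n(t)\le C\gamma^{-1/2}\sup_{x\le t}n(x)+C\int_0^tn(s)\,ds,$$
with $C$ independent of $\gamma$. For large $\gamma$, Gronwall's inequality gives $n=0$.

Thus $Y$ is admissible. Since $aY_1(0)-bY_2(0)=0$, Corollary 5 gives $h=g_1$. ∎
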